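\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\EXP}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A packing proof of the threshold for isolated faces]{A packing proof of the
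threshold for isolated faces in random \v{C}ech and Vietoris--Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyer and Yogeshwaran found the radius at which isolated $k$-faces disappear from the
\v{C}ech and Vietoris--Rips complexes of a Poisson process on the torus, for both up- and
down-connectivity. We prove their theorem in under a page, treating the four models at
once. In place of a second moment computation, we pack the torus with copies of one
compact set, each of which independently has a chance of holding an isolated face. In
separate complements we treat components of fixed order and vanishing over a range of
radii, and we prove the Poisson limit in the critical window without Stein's method.
\end{abstract}

\maketitle
\noindent\textit{Key words and phrases.} Random geometric complexes, isolated faces,
phase transition, packing, Poisson convergence.

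\section{Introduction}

Fix $d\ge2$, and let $\cP_n$ be a Poisson process of intensity $n$ on the flat torus
$U=\mR^d/\mathbb{Z}^d$. Joining points at distance at most $2r$ produces Gilbert's random
geometric graph \cite{Gilbert}. This graph loses its last isolated vertex, and becomes
connected, when $n\theta_d(2r)^d$ is close to $\log n$, where $\theta_d$ is the volume of
the unit ball \cite{Penrose97,Penrose03}. Iyer and Yogeshwaran \cite{IY} determined the
corresponding threshold for isolated faces of higher dimension. Our purpose is to give a
simpler proof of their theorem. All references to statements and proofs in \cite{IY} are
to the arXiv version of February 2018.

\subsection{Isolated faces and related literature}

Faces that lie in no larger face are the last obstruction to homological connectivity in
the random complexes of Linial and Meshulam \cite{LM} and in random flag complexes
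\cite{Kahle14}. For geometric complexes, the vanishing of homology was first studied by
Kahle \cite{Kahle11}. In the \v{C}ech case on the torus, the threshold was located by
Bobrowski and Weinberger \cite{BW} and made sharp by Bobrowski \cite{Bob}, using Morse
theory. The paper \cite{IY} counts isolated faces directly. This applies to the
Vietoris--Rips complex as well, and to two adjacency relations on $k$-faces: lying in a
common $(k+1)$-face (`up'), and containing a common $(k-1)$-face (`down').

\subsection{Preview: the coarse-scale threshold}\label{sec:preview}

The index $p\in\{\cC,\cR\}$ selects the \v{C}ech or the Vietoris--Rips complex, and
$q\in\{\cU,\cD\}$ selects up- or down-connectivity. Write $J_{n,k}^{p,q}(r)$ for the number
of isolated $k$-faces at radius $r$. The constant $m_k^{p,q}$, defined in \eqref{eq:m}, is
the least volume that must be free of other points for a $k$-face to be isolated at
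radius $1$.

\begin{theorem}[{\cite[Theorem 1.1]{IY}}]\label{thm:main}
For all $p\in\{\cC,\cR\}$, $q\in\{\cU,\cD\}$, $k\ge1$ and $\ep\in(0,1)$,
\[
\pr{J_{n,k}^{p,q}(r_n)=0}\to
\begin{cases}
0&\text{if } nm_k^{p,q}r_n^d=(1-\ep)\log n,\\
1&\text{if } nm_k^{p,q}r_n^d=(1+\ep)\log n.
\end{cases}
\]
In the first case, $J_{n,k}^{p,q}(r_n)\to\infty$ in probability.
\end{theorem}

The second case is a first moment bound, here as in \cite{IY}. The work is in the first
case. The only earlier proof we know, that of \cite{IY}, uses the second moment. It sorts
pairs of faces by the number of shared vertices, divides the disjoint pairs into near and
distant ones, and compares each resulting integral with a lower bound for the mean. That
lower bound uses the fact that nearly optimal faces form a set of positive measure.

We observe that the natural proof of this last fact already gives the theorem. All small
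perturbations of a nearly optimal face are isolated by emptying \emph{one and the same}
set, of nearly optimal volume. Disjoint copies of this set are independent trials, so the
number of isolated faces is at least a binomial variable. No pairs of faces need to be
considered, and the four models enter only through a Lipschitz function.

Packing with independent cells is a classical device. It is used for nearest-neighbour
links in \cite{Penrose03,GI,PY}, and for scan statistics with a general scanning set in
\cite{MM}. Our contribution to Theorem \ref{thm:main} is the choice of cell that adapts it
to isolation of a face, which is not a monotone event.

Section \ref{sec:main} contains the definitions and statements, and Section
\ref{sec:proofs} the proofs. For Theorem \ref{thm:main} only Sections \ref{sec:notions},
\ref{sec:bounds} and \ref{sec:proofmain} are needed. The remaining subsections concern
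companion theorems of \cite{IY}.

\section{Main results}\label{sec:main}

\subsection{Complexes and isolation}\label{sec:notions}

We write $B_x(r)$ for the closed ball of radius $r$ about $x$, and $|\cdot|$ for volume.
For a tuple $\x=(x_0,\dots,x_k)$ of points of $U$ or $\mR^d$, with repetitions allowed, let
\[
R^{\cC}(\x)=\min_w\max_i\dist(w,x_i),\qquad R^{\cR}(\x)=\tfrac12\max_{i,j}\dist(x_i,x_j).
\]
We call $\x$ a \emph{face at radius $r$} if $R^p(\x)\le r$. This says that the balls
$B_{x_i}(r)$ have a common point if $p=\cC$, and that they meet pairwise if $p=\cR$.

\begin{definition}
The vertices of the graph $G_k^{p,q}(\cP_n,r)$ are the $(k+1)$-element subsets of $\cP_n$
that are faces at radius $r$. Two of them are adjacent if they share exactly $k$ points
and, when $q=\cU$, their union is also a face. We let $J_{n,k}^{p,q}(r,L)$ be the number of
components with exactly $L$ vertices, and put $J_{n,k}^{p,q}(r)=J_{n,k}^{p,q}(r,1)$.
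\end{definition}

From now on we usually omit $p$, $q$ and $k$. Let $\x^{(i)}$ be $\x$ with $x_i$ deleted, and set
\[
\rho(\x,z)=\begin{cases}R(\x,z)&\text{if }q=\cU,\\
\min_iR(\x^{(i)},z)&\text{if }q=\cD,\end{cases}
\qquad Q(\x,r)=\{z:\rho(\x,z)\le r\}.
\]
For a face $\x$, this is the set $Q_k^{p,q}(\x,r)$ of \cite{IY}. As there, put
$Q(\x)=Q(\x,1)$ and
\begin{equation}\label{eq:m}
m=m_k^{p,q}=\inf\{|Q(\x)|:\x\in(\mR^d)^{k+1},\ R(\x)\le1\}.
\end{equation}
We have $m>0$, because $Q(\x)$ contains a unit ball in the \v{C}ech case, and the ball of
radius $2/(k+1)$ about the centroid of $\x$ in the Vietoris--Rips case. Three further facts
follow directly from the definitions.
\begin{enumerate}
\item[(Q1)] The vertices of a face $\x$ lie in $Q(\x,r)$. A $k$-face of $\cP_n$ is isolated
exactly when $Q(\x,r)$ contains no other point of $\cP_n$.
\item[(Q2)] If each argument moves by at most $\eta$, then $R$ and $\rho$ change by at most
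$\eta$. In $\mR^d$ both functions are translation invariant and homogeneous of degree one,
and $Q(\x,r)$ is compact.
\item[(Q3)] For a face $\x$ we have $Q(\x,r)\subset B_{x_0}(4r)$. Balls of radius $1/4$ in
$U$ are isometric to Euclidean balls. So for $r\le1/16$ we may compute in $\mR^d$, and in
particular $|Q(\x,r)|\ge mr^d$.
\end{enumerate}

\subsection{Bounds for isolated face counts}\label{sec:bounds}

Throughout, $N=nr^d$. The letters $c,C$ denote positive constants that do not depend on $n$
or $r$ and may differ between occurrences. Theorem \ref{thm:main} follows from two nearly
matching bounds.

\begin{proposition}\label{prop:bounds}
Let $k\ge1$. The following hold in each of the four models.
\begin{enumerate}
\item[(i)] If $r\le1/16$, then $\EXP{J_n(r)}\le CnN^ke^{-mN}$.
\item[(ii)] Fix $\delta>0$. For all sufficiently small $r$, the count $J_n(r)$ is bounded
below by a binomial random variable with mean at least $cnN^ke^{-(m+\delta)N}$.
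\end{enumerate}
\end{proposition}

\subsection{Finite components and monotonic vanishing}\label{sec:mon}

The next result corresponds to \cite[Theorems 1.3 and 1.2]{IY}.

\begin{theorem}\label{thm:mon}
Let $k\ge1$, $\ep>0$ and $nmr_n^d=(1+\ep)\log n$. The following hold in each of the four models.
\begin{enumerate}
\item[(i)] $\EXP{J_n(r_n,L)}\to0$ for every $L\ge1$.
\item[(ii)] With probability tending to one, $J_n(r)=0$ for all $r\in[r_n,1/16]$. For the
\v{C}ech complex this extends to all $r\ge r_n$.
\end{enumerate}
\end{theorem}

With $1-\ep$ in place of $1+\ep$, the probability in (ii) tends to zero by Theorem
\ref{thm:main}. In \cite[Theorem 1.2]{IY} the range is $r\ge r_n$ for both complexes. For
the Vietoris--Rips complex, however, some upper limit on $r$ is necessary, because a
triangle can wind around the torus once $2r\ge1/3$. The same scale is familiar from the
Vietoris--Rips complexes of a circle \cite{AA}.

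\begin{proposition}\label{prop:wind}
If $s_n=\frac16+4n^{-2/(d+1)}$, then $\pr{J_{n,2}^{\cR,\cU}(s_n)\ge1}\to1$.
\end{proposition}

\subsection{Poisson convergence in the critical window}\label{sec:poisson}

\begin{theorem}[{\cite[Theorems 2.9 and 2.10]{IY}}]\label{thm:poisson}
Let $(p,q)=(\cR,\cU)$ and $0\le k\le d$. Suppose that $nmr_n^d/\log n\to1$ and
$\EXP{J_n(r_n)}\to\lambda\in(0,\infty)$. Then $J_n(r_n)$ converges in distribution to the
Poisson law with mean $\lambda$, and so does $\sum_{\ell=1}^LJ_n(r_n,\ell)$ for every $L\ge1$.
\end{theorem}

The radii in the cited theorems are chosen so that both hypotheses hold, with
$\lambda=e^{-\alpha}$.

\section{Proofs}\label{sec:proofs}

Expectations are computed with the Mecke formula \cite[Theorem 4.4]{LP}. It states that for
measurable $f\ge0$, the sum of $f(\x,\cP_n)$ over ordered $j$-tuples $\x$ of distinct points
of $\cP_n$ has mean $n^j\int_{U^j}\EXP{f(\x,\cP_n\cup\x)}\,d\x$.

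\subsection{Proofs of results in Sections \ref{sec:bounds} and \ref{sec:preview}}
\label{sec:proofmain}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
(i) The vertices of a face lie within $2r$ of $x_0$. Hence, by (Q1) and (Q3),
\begin{equation}\label{eq:mean}
\EXP{J_n(r)}=\frac{n^{k+1}}{(k+1)!}\int_{\{R(\x)\le r\}}e^{-n|Q(\x,r)|}\,d\x
\le n(2^d\theta_dN)^ke^{-mN}.
\end{equation}

(ii) Choose $\x\in(\mR^d)^{k+1}$ with $R(\x)\le1$ and $|Q(\x,1)|<m+\delta$. The compact sets
$Q(\x,t)$ decrease to $Q(\x,1)$ as $t\downarrow1$. So for some $\eta>0$ the set
$W=Q(\x,1+2\eta)$ has $|W|<m+\delta$. By (Q2), every
$\y\in B_{x_0}(\eta)\times\dots\times B_{x_k}(\eta)$ satisfies
\begin{equation}\label{eq:cell}
R(\y)\le1+\eta\qquad\text{and}\qquad Q(\y,1+\eta)\subset W.
\end{equation}
In particular $W$ contains the balls $B_{x_i}(\eta)$, by (Q1).

Put $s=r/(1+\eta)$. As $W$ is bounded, for small $r$ we can place at least $cr^{-d}=cn/N$
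disjoint translates of $sW$ in $U$. Call a translate $a+sW$ \emph{good} if it contains
exactly $k+1$ points of $\cP_n$, and these can be labelled $0,\dots,k$ so that point $i$
lies in $a+sB_{x_i}(\eta)$. By \eqref{eq:cell}, scaled by $s$, the points of a good
translate form an isolated face at radius $r$. So $J_n(r)$ is at least the number of good
translates, and this number is binomial because the translates are disjoint.

The number of points in a translate is Poisson with mean $\kappa=ns^d|W|$, where
$cN\le\kappa\le(m+\delta)N$. Given their number, the points are independent and uniform. A
translate is therefore good with probability at least
\[
e^{-\kappa}\frac{\kappa^{k+1}}{(k+1)!}\left(\frac{\theta_d\eta^d}{|W|}\right)^{k+1}
\ge cN^{k+1}e^{-(m+\delta)N}.
\]
Multiplying by the number of translates gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $mN=(1+\ep)\log n$, then Proposition \ref{prop:bounds}(i) gives
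$\pr{J_n(r_n)\ge1}\le C(\log n)^kn^{-\ep}\to0$. If $mN=(1-\ep)\log n$, apply part (ii) with
$\delta=\ep m$. The binomial variable has mean $\mu_n\ge cn^{\ep^2}\to\infty$ and variance
at most $\mu_n$. By Chebyshev's inequality, $\pr{J_n(r_n)\le\mu_n/2}\le4/\mu_n\to0$.
\end{proof}

\begin{remark}
The proof gives more than was asked. The binomial variable vanishes with probability at
most $e^{-\mu_n}$, and $\delta$ is arbitrary. So for $nmr_n^d=(1-\ep)\log n$ we have
$\pr{J_n(r_n)=0}\le\exp(-n^{\ep-o(1)})$ and, using (i) as well,
$\log J_n(r_n)/\log n\to\ep$ in probability.
\end{remark}

\subsection{Proofs of results in Section \ref{sec:mon}}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
Let $N=nr_n^d$.

(i) Distinct points of $\cP_n\setminus\x$ in $Q(\x,r_n)$ give distinct neighbours of $\x$.
So a face in a component with $L$ vertices has at most $L-1$ such points. As in
\eqref{eq:mean},
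\[
\EXP{J_n(r_n,L)}\le CnN^k\,\pr{\mathrm{Poi}(mN)\le L-1}\le CnN^{k+L-1}e^{-mN}\to0.
\]

(ii) As in \cite{IY}, we test each face at the first radius available to it. Since
$Q(\x,r)$ grows with $r$, a face isolated at some $r\in[r_n,1/16]$ is also isolated at
$t=\max(r_n,R(\x))\le1/16$. By (Q3) this has probability at most $e^{-nmt^d}$. Since
$2t\ge\dist(x_0,x_i)$ for all $i$, for any $\delta\in(0,1)$ we have
\[
t^d\ge(1-\delta)r_n^d+\frac{\delta}{k2^d}\sum_{i=1}^k\dist(x_0,x_i)^d.
\]
The expected number of such faces is therefore at most
\[
ne^{-(1-\delta)mN}\Bigl(n\int_{\mR^d}e^{-cn\|z\|^d}\,dz\Bigr)^k=Cn^{1-(1-\delta)(1+\ep)},
\]
which tends to zero if $\delta$ is small.

For a \v{C}ech face at radius $r>1/16$, the set $Q(\x,r)$ contains a ball of radius $1/16$.
Divide $U$ into a fixed number of cubes of diameter less than $1/16$. Every such ball
contains a cube, and with probability tending to one every cube holds more than $k+1$
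points. On that event no face is isolated at any $r>1/16$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wind}]
We use packing again. Let $a=n^{-1/(d+1)}$ with $n$ large, so that $2s_n=\frac13+8a^2$.
Write points of $U$ as $(u,v)$, where $u$ is the first coordinate. Take one point $y_j$ in
each of the sets
\[
A_j=\{|u-j/3|\le a^2,\ \|v\|\le a\},\qquad j=0,1,2.
\]
These points form a face $\y$ at radius $s_n$, because
$(\frac13+2a^2)^2+4a^2\le(\frac13+8a^2)^2$.

Let $(u,v)\in Q(\y,s_n)$, and let $h(u)$ be the distance from $u$ to $\{0,\frac13,\frac23\}$
on the circle. Some $j/3$ is at distance $\frac13+h(u)$ from $u$. Writing $y_j=(u_j,v_j)$,
we get
\[
(\tfrac13+h(u)-a^2)^2+\|v-v_j\|^2\le(\tfrac13+8a^2)^2.
\]
Hence $h(u)\le9a^2$ and $\|v-v_j\|\le3a$. So $Q(\y,s_n)\subset W:=\{h(u)\le9a^2,\ \|v\|\le4a\}$.

The numbers $n|W|$ and $n|A_j|$ are positive constants. Thus, with a fixed positive
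probability, $W$ holds one point in each $A_j$ and no others, and these points form an
isolated face. Shifting in the second coordinate gives at least $c/a\to\infty$ disjoint
translates of $W$, which are independent trials.
\end{proof}

\subsection{Proof of the result in Section \ref{sec:poisson}}

Here $(p,q)=(\cR,\cU)$ and $0\le k\le d$, so $Q(\x)=\bigcap_iB_{x_i}(2)$ is a convex body
for every face $\x$ at radius $1$. Following \cite{IY}, we discard configurations that need
an empty volume noticeably larger than $m$. For the remaining pairs of faces, \cite{IY} uses
a constant lower bound on $|Q(\y)\setminus Q(\x)|$. Such a bound does not cover nearly
coincident faces: the edges $\x=(0,2e_1)$ and $\y=\x+te_2$ can both be isolated for
arbitrarily small $t>0$. We use a linear bound instead, as in the classical case $k=0$
\cite{Penrose97,Penrose03}. Its proof does not require knowing which faces attain $m$.

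\begin{lemma}\label{lem:linear}
There are $\beta,c>0$ such that any two $k$-faces $\x,\y$ at radius $1$ in $\mR^d$ with
$|Q(\x)\cup Q(\y)|\le m+\beta$ satisfy
\[
|Q(\x)\triangle Q(\y)|\ge c\max_i\dist(y_i,\x),
\qquad\text{where }\dist(z,\x)=\min_j\|z-x_j\|.
\]
\end{lemma}

\begin{proof}
The volumes involved depend continuously on the centres of the balls. In particular the
infimum \eqref{eq:m} is attained, and we call a face attaining it \emph{optimal}.

\emph{Step 1: $m_k<m_{k-1}$ if $1\le k\le d$.} An optimal $(k-1)$-face $\x$ lies in a
hyperplane, with unit normal $\omega$ say. By Jung's theorem \cite{Jung}, a set of diameter
at most $2$ in a Euclidean space lies in a ball of radius $\sqrt2$. So some point $w$ of the
hyperplane is within $\sqrt2$ of every $x_i$. The points $z_\pm=w\pm\sqrt2\,\omega$ belong
to $Q(\x)$ and are more than $2$ apart. Thus $(\x,z_+)$ is a $k$-face whose convex body is
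contained in $Q(\x)$ and misses $z_-$. It therefore has smaller volume.

\emph{Step 2: every ball of an optimal face contributes to the boundary.} Let $\x$ be an
optimal $k$-face. By Step 1 we have $|Q(\x^{(i)})|>|Q(\x)|>0$, where $Q(\x^{(i)})=\mR^d$ if
$k=0$. So the interior of the convex set $Q(\x^{(i)})$ has points both inside and outside
$B_{x_i}(2)$, and hence a point $u_i$ with $\|u_i-x_i\|=2$. As $\|u_i-x_j\|<2$ for $j\ne i$,
the $x_i$ are distinct. For the same reason there is $\gamma>0$ such that
\begin{equation}\label{eq:local}
Q(\x')\cap B_{u_i}(\gamma)=B_{x'_i}(2)\cap B_{u_i}(\gamma)
\end{equation}
for all $i$ and all faces $\x'$ sufficiently close to $\x$.

\emph{Step 3: compactness.} Suppose that for every integer $\nu\ge1$ a pair
$\x^\nu,\y^\nu$ violates the lemma with $\beta=c=1/\nu$. The two bodies overlap for large
$\nu$. After translating and passing to a subsequence, we may thus assume $\x^\nu\to\x$ and
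$\y^\nu\to\y$. Then $|Q(\x)\cup Q(\y)|=m$, so both faces are optimal and $Q(\x)=Q(\y)$. By
\eqref{eq:local}, the boundary of this body contains a cap of each sphere
$\partial B_{x_i}(2)$. It is also covered by the spheres $\partial B_{y_j}(2)$. Distinct
spheres meet in a set of zero surface measure, so each $x_i$ equals some $y_j$. Since the
$x_i$ are distinct, we can relabel so that $\y=\x$.

Fix $i$ and put $v=y_i^\nu-x_i^\nu$, which tends to $0$. The ray from $x_i^\nu$ in a unit
direction $\omega$ leaves $B_{x_i^\nu}(2)$ at distance $2$, and leaves $B_{y_i^\nu}(2)$ at
distance $2+\langle\omega,v\rangle+O(\|v\|^2)$. For large $\nu$, both exit points lie in
$B_{u_i}(\gamma)$ whenever $\omega$ is in a small fixed cap $\Omega$ about $(u_i-x_i)/2$. By
\eqref{eq:local} and polar coordinates,
\[
|Q(\x^\nu)\triangle Q(\y^\nu)|\ge\int_\Omega|\langle\omega,v\rangle|\,d\omega-O(\|v\|^2)
\ge c\|v\|\ge c\dist(y_i^\nu,\x^\nu)
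\]
for large $\nu$. Here $c$ does not depend on $\nu$, because the integral is a norm in $v$.
This holds for every $i$, contradicting the choice of $\x^\nu,\y^\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Write $r=r_n$ and $J_n=J_n(r_n)$. Call an ordered $\ell$-tuple of distinct $k$-faces a
\emph{cluster} if the union $V$ of their sets $Q(\cdot,r)$ is connected and contains no
point of $\cP_n$ besides the vertices of these faces. Let $Z_\ell$ be the number of such
clusters, so that $Z_1=J_n$. We claim that
\begin{equation}\label{eq:cluster}
\EXP{Z_\ell}\to0\qquad\text{for every }\ell\ge2.
\end{equation}

In a cluster, let $\x$ be a face with the smallest $|Q|$, and let $\z=(z_1,\dots,z_j)$ list
the vertices of the cluster outside $\x$. Note that $j\ge1$. Apply the Mecke formula, move
$x_0$ to the origin and rescale to radius $1$. For large $n$, this bounds $\EXP{Z_\ell}$ by
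a finite sum, over the ways of assigning the vertices to the faces, of terms
\[
nN^{k+j}\iint e^{-N|V|}\,d\z\,d\x,
\]
in which all variables lie in $B_0(4\ell)$. The region $|V|>m+\beta$ contributes at most
$CnN^{k+j}e^{-(m+\beta)N}$, which tends to zero because $mN/\log n\to1$. Elsewhere Lemma
\ref{lem:linear} applies. If $z_i$ is a vertex of the face $\y$, then $|Q(\y)|\ge|Q(\x)|$
gives
\[
|V|\ge|Q(\x)|+|Q(\y)\setminus Q(\x)|\ge|Q(\x)|+\tfrac12|Q(\x)\triangle Q(\y)|
\ge|Q(\x)|+c\dist(z_i,\x).
\]
Averaging over $i$, we get $|V|\ge|Q(\x)|+c\sum_i\dist(z_i,\x)$. Each $z_i$ now contributes
a factor $N\int_{\mR^d}e^{-cN\dist(z,\x)}\,dz\le CN^{1-d}$. By \eqref{eq:mean}, what remains
is at most $(k+1)!\,\EXP{J_n}$, which is bounded. Since $d\ge2$, this proves
\eqref{eq:cluster}.

It suffices to show that the $\ell$th factorial moment of $J_n$ tends to $\lambda^\ell$ for
every $\ell$, as this implies convergence to the Poisson law \cite[Section 6.1]{JLR}. That
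moment is the expected number of ordered $\ell$-tuples of distinct isolated faces. The
connected components of the union of their sets $Q$ split such a tuple into clusters, and
so define a partition $\pi$ of $\{1,\dots,\ell\}$. Different clusters occupy disjoint sets
and share no vertex, so the Mecke integrand factorises. Dropping the disjointness
constraint, the tuples with partition $\pi$ contribute at most
$\prod_{S\in\pi}\EXP{Z_{\#S}}$. By \eqref{eq:cluster}, this tends to zero unless every block
is a singleton.

The partition into singletons contributes $\EXP{J_n}^\ell$ times the probability that $\ell$
independent faces have disjoint sets $Q$, where each face has density proportional to the
integrand in \eqref{eq:mean}. The first vertex of such a face is uniform on $U$, so this
probability is $1-O(r^d)$ by (Q3). Hence the factorial moment tends to $\lambda^\ell$.

Finally, the faces of a component of $G_k(\cP_n,r)$ form a cluster. Indeed, the sets $Q$ of
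adjacent faces meet, and a point of $\cP_n\setminus\x$ in $Q(\x,r)$ is a vertex of a
neighbour of $\x$. So $\EXP{J_n(r,\ell)}\le\EXP{Z_\ell}\to0$ for $\ell\ge2$, which gives the
second assertion.
\end{proof}

\end{document}
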